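\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\glp{\mathsf{GLP}}
\newcommand\glpl{\mathsf{GLP}.3}
\newcommand\glpm{\mathsf{GLP}.3^-}
\newcommand\dm[1]{\langle #1\rangle}
\newcommand\sem[1]{\llbracket #1\rrbracket}
\newcommand\PP{\mathbb{P}}

\begin{document}
\title{The Logic of Correct Models without $V=L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Read $[n]\phi$ as saying that $\phi$ holds in all $\Sigma_{n+1}$-correct transitive sets. Aguilera and Pakhomov proved that the logic of this interpretation is $\glpl$ if $V=L$. We remove the hypothesis: the formulas whose validity is provable in $\zfc$ are the theorems of a new decidable logic $\glpm$, which lies strictly between $\glp$ and $\glpl$. These are all the valid formulas if and only if there is a nonconstructible real.

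For countable models we obtain a dichotomy: their logic is $\glpl$ if every real is constructible, and $\glpm$ otherwise.
\end{abstract}
\subjclass[2020]{03B45, 03E45, 03F45}
\keywords{Correct model, provability logic, perfect-set forcing, stable ordinal}
\maketitle
\numberwithin{equation}{section}

\section{Introduction}
Set-theoretic readings of provability logic originate with Solovay \cite{So76}, who considered the modalities ``true in all transitive models of $\zfc$'' and ``true in all models of the form $V_\kappa$.'' Aguilera and Pakhomov \cite{AP} introduced a graded reading in terms of correct models and found its logic under the assumption $V=L$. They also showed that their answer is not provable in $\zfc$. The purpose of this article is to find the answer that $\zfc$ does provide.

Let $\mathcal L_{[<\omega]}$ be the propositional language with a constant $\top$ and modalities $[0],[1],\dots$. We write $N\prec_k M$ if $(N,\in)$ is a $\Sigma_k$-elementary substructure of $(M,\in)$, and call $M$ \emph{correct} if it is a transitive set and $M\prec_1V$. A \emph{correct-model interpretation} assigns to each formula $\phi$ a sentence $\sem\phi$ of set theory, respecting the Boolean connectives, so that $\sem{[k]\phi}$ says that $\sem\phi$ holds in all transitive sets $N\prec_{k+1}V$. Thus, for correct $M$,
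\[M\models\sem{[k]\phi}\iff N\models\sem\phi\text{ for all transitive $N\in M$ with $N\prec_{k+1}M$.}\]
As in \cite{AP}, $\phi$ is \emph{valid in $M$} if $M\models\sem\phi$ for all interpretations, and $\phi$ is \emph{valid} if it is valid in all correct $M$.

The valid formulas always include Japaridze's logic $\glp$ \cite{Ja88}. The main theorem of \cite{AP} states that if $V=L$, they are the theorems of its linear extension $\glpl$. It is also shown there that linearity fails if there are both a Cohen real and a random real over $L$. One might expect that in a sufficiently rich universe only $\glp$ remains, but this never happens. A correct set which has any correct element has the least correct level of $L$ as an element. Hence the formula
\begin{equation}\label{eqExample}
\lnot\Big(\dm0\big(\dm0\top\wedge[0]p\big)\wedge\dm0\big(\dm0\top\wedge[0]\lnot p\big)\Big)
\end{equation}
is valid, although $\glp$ does not prove it.

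To describe all principles of this kind, call a formula \emph{persistent} if it is built from $\top$ and formulas $[0]\psi$, with $\psi$ arbitrary, by means of $\wedge$ and the diamonds $\dm k$. Let $\glpm$ be the least normal logic containing $\glp$ and
\[\big\{\lnot\theta:\theta\text{ is persistent and }\glpl\vdash\lnot\theta\big\}.\]

\begin{theoremletter}\label{TheoremMain}
Every theorem of $\glpm$ is valid. If there is a nonconstructible real, then the following are equivalent for each $\mathcal L_{[<\omega]}$-formula $\phi$:
\begin{enumerate}
\item $\phi$ is valid,
\item $\phi$ is valid in all countable correct sets, and
\item $\phi$ is a theorem of $\glpm$.
\end{enumerate}
\end{theoremletter}

Nothing is assumed about the real. The theorem applies equally to a Sacks extension of $L$, where there is only one nonzero degree of constructibility, and to a universe with large cardinals. It has the following consequence.

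\begin{theoremletter}\label{TheoremZFC}
Suppose $\zfc$ is consistent. Then $\zfc$ proves ``$\phi$ is valid'' if and only if $\glpm\vdash\phi$. Moreover, $\glpm$ is decidable, lies strictly between $\glp$ and $\glpl$, and agrees with $\glp$ on formulas in which $[0]$ does not occur.
\end{theoremletter}

The hypothesis of Theorem \ref{TheoremMain} is optimal:

\begin{theoremletter}\label{TheoremReals}
Suppose that every real is constructible. Then:
\begin{enumerate}
\item some valid formula is not a theorem of $\glpm$, and
\item the formulas valid in all countable correct sets are the theorems of $\glpl$.
\end{enumerate}
Furthermore, in the extension of $L$ by a Cohen subset of $\omega_1$, the set of valid formulas is neither $\glpl$ nor $\glpm$.
\end{theoremletter}

Together, Theorems \ref{TheoremMain} and \ref{TheoremReals} determine the logic of the countable correct sets in every model of $\zfc$. They do not determine the logic of all correct sets when $V\neq L$ and every real is constructible; see \S\ref{SectDiscussion}. Theorems \ref{TheoremMain} and \ref{TheoremZFC} are proved in \S\ref{SectProof}, and Theorem \ref{TheoremReals} in \S\ref{SectReals}.\\

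The closest earlier work is \cite{AP}, whose description of $\glpl$ by closed substitutions we use. Related failures of linearity in second-order arithmetic are studied in \cite{AgPac}. A different set-theoretic semantics for $\glp$ is given by topological spaces; see Beklemishev and Gabelaia \cite{BG13} and, recently, Golshani \cite{Go26}. Our tableaux in \S\ref{SectTableaux} are a variant of the treelike models of Beklemishev \cite{Be10}.

The main work, in \S\ref{SectMarkers} and \S\ref{SectGeneric}, is to build a correct model $L_\gamma[y]$ from one nonconstructible real while controlling all of its $\Sigma_1$-elementary submodels. We use Sacks' forcing with perfect trees \cite{Sa71}, which H.~Friedman \cite{Fr74} adapted to the $\Delta^1_2$-degrees. Thinning trees in stages along the constructible hierarchy goes back to Jensen \cite{Je70}. Forcing relations which change with the quantifier level appear, for instance, in work of Kanovei and Lyubetsky \cite{KL18}. The correctness of the model rests on the argument for the Mansfield--Solovay theorem \cite{Ma70}.

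\section{The logic $\glpm$}\label{SectLogic}
We write $\dm k$ for $\lnot[k]\lnot$, and $\mathcal L_{[<n]}$ for the language with the modalities $[k]$, $k<n$. The logic $\glp$ is generated by modus ponens and necessitation from the tautologies and the schemata
\begin{gather*}
[k](\phi\to\psi)\to([k]\phi\to[k]\psi),\qquad [k]([k]\phi\to\phi)\to[k]\phi,\\
[k]\phi\to[k+1]\phi,\qquad \dm k\phi\to[k+1]\dm k\phi.
\end{gather*}
The logic $\glpl$ has the additional schemata $[k]([k]\phi\to\psi)\vee[k]([k]\psi\wedge\psi\to\phi)$. A formula is \emph{closed} if it has no variables, and a \emph{worm} is a formula $\dm{k_1}\dots\dm{k_m}\top$. Worms are persistent. We quote two results.

\begin{theorem}[Aguilera--Pakhomov \cite{AP}]\label{TheoremAP}\leavevmode
\begin{enumerate}
\item\label{AP1} The valid formulas include $\glp$ and are closed under modus ponens and necessitation.
\item\label{AP2} If $V=L$, then every theorem of $\glpl$ is valid.
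\item\label{AP3} $\glpl\vdash\phi$ if and only if $\glp$ proves every closed substitution instance of $\phi$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Ignatiev \cite{Ig93}; see also \cite{BFJ14,Be24}]\label{TheoremIg}
The closed fragment of $\glp$ is decidable. If $\chi$ is closed and consistent with $\glp$, then $\dm0\chi$ is equivalent in $\glp$ to a worm.
\end{theorem}

Hence $\glpl$ and its complement are both recursively enumerable. So $\glpl$ is decidable, and the axioms of $\glpm$ form a recursive set.

When the interpretation is fixed, or $\phi$ is closed, we write $M\models\phi$ for $M\models\sem\phi$. We use the following standard facts; see \cite{Ba75,Je03}. Correct sets are admissible. Write $o(M)$ for the ordinal height of $M$. Relativization to $L$ preserves the class $\Sigma_j$ for $j\geq1$, so for admissible sets $N\prec_jM$ we have $L_{o(N)}\prec_jL_{o(M)}$. Similarly, $L_{o(M)}\prec_1L$ for correct $M$. By Shoenfield--L\'evy absoluteness, if $y$ is a real, then $\Sigma_1$ statements about sets hereditarily countable in $L[y]$ are absolute between $L[y]$ and $V$.

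We call $\alpha$ \emph{stable} if $\alpha<\omega_1^L$ and $L_\alpha\prec_1L$. If $\alpha$ is stable or equal to $\omega_1^L$, then $L_\alpha$ is correct. The model $L_{\omega_1^L}$ has fully elementary submodels $L_\delta$ with $\delta<\omega_1^L$, so it satisfies every instance of $\phi\to\dm k\phi$. The \emph{core} of a correct set $M$ is
\[M^c=L_{\min\{o(M),\,\omega_1^L\}}.\]
It is a subset of $M$, and it is correct both in $V$ and in $L$.

\begin{lemma}\label{LemmaPersistence}
Let $\theta$ be persistent and $M$ correct. Under any interpretation, $M\models\theta$ implies $M^c\models\theta$.
\end{lemma}
\proof
We use induction on $\theta$, for all $M$ at once. For $\theta=[0]\psi$, note that every correct element of $M^c$ is a correct element of $M$. Conjunctions are trivial. Suppose that $\theta=\dm k\theta'$, as witnessed by $N\prec_{k+1}M$. Then $N^c\models\theta'$.\smallskip

\noindent\textsc{Case I}: $o(N)\geq\omega_1^L$. Then $M^c=N^c=L_{\omega_1^L}$, which satisfies $\theta'\to\dm k\theta'$.\smallskip

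\noindent\textsc{Case II}: $o(N)<\omega_1^L$. Then $N^c\in M^c$ and both sets are correct, which suffices if $k=0$. By correctness, $N$ satisfies the $\Pi_2$ sentence ``every ordinal is countable in $L$.'' If $k\geq1$, then so does $M$. Hence $M^c=L_{o(M)}$, and $N^c\prec_{k+1}M^c$.
\endproof

\begin{theorem}\label{TheoremSoundness}
Every theorem of $\glpm$ is valid.
\end{theorem}
\proof
By Theorem \ref{TheoremAP}\eqref{AP1}, it is enough to consider the new axioms $\lnot\theta$. If $\theta$ held in a correct set $M$, it would hold in $M^c$. This contradicts Theorem \ref{TheoremAP}\eqref{AP2}, applied in $L$.
\endproof

\begin{lemma}\label{LemmaClosed}
Let $\chi$ be a closed formula.
\begin{enumerate}
\item\label{Closed1} If $\chi$ is consistent with $\glp$, then $L_\gamma\models\chi$ for some stable $\gamma$.
\item\label{Closed2} If $M$ is correct and $M^c\models[0]\chi$, then $M\models[0]\chi$.
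\end{enumerate}
\end{lemma}
\proof
All worms hold in $L_{\omega_1^L}$, so \eqref{Closed1} follows from Theorem \ref{TheoremIg}. For \eqref{Closed2}, suppose $M\models\dm0\lnot\chi$. Then $\lnot\chi$ is consistent with $\glp$, so $\dm0\lnot\chi$ is equivalent to a worm. By Lemma \ref{LemmaPersistence} it holds in $M^c$.
\endproof

\section{Tableaux}\label{SectTableaux}
Fix $n\geq1$. A \emph{graded tree} is a finite tree $(W,\sqsubseteq)$ with least element $r$, together with a \emph{level} function $\ell:W\to\{0,\dots,n-1\}$ such that $\ell(r)=0$ and $u\sqsubseteq v$ implies $\ell(u)\leq\ell(v)$. For $w\in W$ and $k<n$, let $w|k$ be the largest $u\sqsubseteq w$ with $\ell(u)\leq k$. We say that
\begin{itemize}
\item $v$ is a \emph{$k$-child} of $w$ if $v$ is an immediate successor of $w|k$ and $\ell(v)=k$;
\item $v$ is \emph{$k$-above} $w$ if $w|k\sqsubset v$ and $\ell(u)\geq k$ whenever $w|k\sqsubset u\sqsubseteq v$.
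\end{itemize}

\begin{definition}
A \emph{tableau} for $\phi\in\mathcal L_{[<n]}$ is a graded tree with a relation $\Vdash$ between nodes and subformulas of $\phi$ which respects $\top$ and the Boolean connectives, such that $r\Vdash\phi$ and, for all $w$ and all subformulas $[k]\psi$:
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} if $w\Vdash[k]\psi$ and $v$ is $k$-above $w$, then $v\Vdash\psi$;
\item\label{T2} if $w\not\Vdash[k]\psi$, then $v\not\Vdash\psi$ for some $k$-child $v$ of $w$.
\end{enumerate}
Starting from the leaves, define persistent formulas
\[\theta_w=\bigwedge\big\{[0]\psi:w\Vdash[0]\psi\big\}\wedge\bigwedge\big\{\dm{\ell(v)}\theta_v:v\text{ an immediate successor of }w\big\}.\]
We call $\theta_r$ the \emph{shadow} of the tableau.
\end{definition}

\begin{lemma}\label{LemmaTableau}
Let $\Lambda$ be $\glp$ or $\glpm$. Suppose that $\phi$ is consistent with $\Lambda$ and has $b$ subformulas of the form $[k]\psi$. Then $\phi$ has a tableau of height and branching at most $b$ whose shadow is consistent with $\Lambda$.
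\end{lemma}
\proof
We grow the tree while attaching a maximal $\Lambda$-consistent set $X_w$ to each node, beginning with some $X_r\ni\phi$. For each subformula $[k]\psi\notin X_w$ with $k\geq\ell(w)$, give $w$ an immediate successor $v$ of level $k$ with
\[X_v\supseteq\{\lnot\psi,[k]\psi\}\cup\{\chi:[k]\chi\in X_w\}.\]
This is possible because L\"ob's axiom gives $\dm k(\lnot\psi\wedge[k]\psi)\in X_w$.

The logic $\glp$ proves $[j]\chi\to[k][j]\chi$ for $j\leq k$, and $\lnot[j]\chi\to[k]\lnot[j]\chi$ for $j<k$. So a step of level $k$ preserves formulas $[j]\chi$ with $j\leq k$, and also their negations if $j<k$. In particular, each subformula is used at most once along a branch, which gives the bounds.

Put $w\Vdash\psi$ if $\psi\in X_w$. The sets $X_w$ and $X_{w|k}$ contain the same formulas $[k]\psi$, so \ref{T2} holds. If $[k]\psi\in X_{w|k}$, then steps of level $j\geq k$ preserve $[k]\psi$, and they yield $\psi$ because $\glp\vdash[k]\psi\to[j]\psi$. This is \ref{T1}. Finally, $\theta_w\in X_w$ by induction from the leaves.
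\endproof

If $\Lambda=\glpm$, then the shadow is even consistent with $\glpl$, since otherwise its negation would be an axiom. Completeness therefore reduces to the following theorem, whose proof is finished in \S\ref{SectProof}.

\begin{theorem}\label{TheoremRealization}
Suppose that there is a nonconstructible real and that $\phi$ has a tableau whose shadow is consistent with $\glpl$. Then $\phi$ holds in some countable correct set under some interpretation.
\end{theorem}

Fix such a tableau $W$. By Theorem \ref{TheoremAP}\eqref{AP3}, there is a substitution $\psi\mapsto\psi^*$ of closed formulas for all variables such that $\theta_r^*$ is consistent with $\glp$. Using Lemma \ref{LemmaClosed}, let
\[\gamma=\text{the least stable ordinal with }L_\gamma\models\theta_r^*.\]

\section{Marked reals}\label{SectMarkers}
Our model will be $L_\gamma[y]$ for a real $y$. Each of its $\Sigma_1$-elementary submodels will either represent a node of $W$ or be evaluated according to the substitution $*$. In this section we describe how a model represents a node. Throughout, $\xi$ and $\eta$ range over ordinals below $\omega_1^L$.

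\subsection{Heights}
Let $C_0(\xi)=\xi$ and $C_j(\xi)=\{\eta:0<\eta<\xi,\ L_\eta\prec_jL_\xi\}$ for $j\geq1$. These sets are closed in $\xi$ and decrease with $j$. If $\delta\in C_j(\xi)$, then
\begin{equation}\label{eqCoherence}
C_i(\delta)=C_i(\xi)\cap\delta\ \text{ for }i\leq j,\qquad C_{j+1}(\delta)\supseteq C_{j+1}(\xi)\cap\delta.
\end{equation}
If $\alpha$ is stable and $j\geq1$, then $C_j(\alpha)$ consists of stable ordinals, and it is defined over $L_\alpha$ by a $\Pi_j$ formula which does not depend on $\alpha$.

\begin{lemma}\label{LemmaC}
Let $\alpha$ be stable and $j\geq1$.
\begin{enumerate}
\item\label{C1} If $\beta\in C_{j+1}(\alpha)$, then $C_j(\beta)$ is cofinal in $\beta$ and $C_{j-1}(\alpha)$ is cofinal in $\alpha$.
\item\label{C2} If $C_{j-1}(\alpha)$ is cofinal in $\alpha$ and $\eta<\alpha$, then there is $\delta\in C_{j-1}(\alpha)$ above $\eta$ with $C_j(\delta)\cap\eta=C_j(\alpha)\cap\eta$.
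\end{enumerate}
\end{lemma}
\proof
For $\eta<\beta$, the $\Sigma_{j+1}$ statement that $C_j$ has an element above $\eta$ holds in $L_\alpha$, hence in $L_\beta$. In particular, $L_\beta$ satisfies the $\Pi_{j+1}$ sentence ``$C_{j-1}$ is unbounded,'' and so does $L_\alpha$. This proves \eqref{C1}.

For \eqref{C2}, let $\delta$ range over the elements of $C_{j-1}(\alpha)$ above $\eta$. The sets $K_\delta=C_j(\delta)\cap(\eta+1)$ are compact, and they decrease by \eqref{eqCoherence}. Any $\Sigma_j$ statement true in $L_\alpha$ is true in one of the $L_\delta$, so their intersection is $K=C_j(\alpha)\cap(\eta+1)$. Let $\mu=\max K$, or $\mu=0$ if $K$ is empty. By \eqref{eqCoherence}, $K_\delta\cap(\mu+1)=K$ for all $\delta$. The compact sets $K_\delta\setminus(\mu+1)$ have empty intersection, so one of them is empty.
\endproof

\begin{definition}
A node $w$ \emph{fits} $\xi$ if $L_\xi\models\theta_w^*$, the set $C_{\ell(w)}(\xi)$ is cofinal in $\xi$, and for each $k<n$:
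\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} no $\eta\in C_{k+1}(\xi)$ satisfies $L_\eta\models\theta^*_{w|k}$;
\item\label{F2} for each $k$-child $v$ of $w$, some $\eta\in C_{k+1}(\xi)$ satisfies $L_\eta\models\theta_v^*$.
\end{enumerate}
\end{definition}

By the choice of $\gamma$, the root $r$ fits $\gamma$.

\begin{lemma}\label{LemmaFit}
If $w$ fits a stable ordinal $\alpha$ and $v$ is a $k$-child of $w$, then $v$ fits some $\beta\in C_{k+1}(\alpha)$.
\end{lemma}
\proof
Take the least $\beta\in C_{k+1}(\alpha)$ with $L_\beta\models\theta_v^*$. By Lemma \ref{LemmaC}, $C_k(\beta)$ is cofinal in $\beta$. For $j<k$ we have $v|j=w|j$. Conditions \ref{F1} and \ref{F2} at $j$ are Boolean combinations of $\Sigma_{j+2}$ sentences, so they pass from $\alpha$ to $\beta$. For $j\geq k$ we have $v|j=v$. Then \ref{F1} follows from the minimality of $\beta$, as $C_{j+1}(\beta)\subseteq C_{k+1}(\alpha)$, and \ref{F2} follows from $L_\beta\models\theta_v^*$.
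\endproof

\subsection{Markers}
Let $\tau_\xi$ be the least ordinal greater than both $\xi$ and $\sup_{\eta<\xi}\tau_\eta$ such that $H_\xi:=L_{\tau_\xi}$ satisfies $\zfc^-$ and ``every set is countable.'' Call $\xi$ \emph{full} if $\xi>0$ and $\tau_\eta<\xi$ for all $\eta<\xi$. Full ordinals are limits of admissible ordinals, and stable ordinals are full. Let $x_\eta\in H_{\eta+1}$ be the $<_L$-least real which computes all reals of $H_\eta$.

Call $\eta$ \emph{active} if no $\beta\in C_1(\eta)$ satisfies $L_\beta\models\theta_r^*$. No ordinal above $\gamma$ is active. On the other hand, every stable $\alpha\leq\gamma$ is active, and so by $\Sigma_1$-reflection the active ordinals are cofinal in $\alpha$.

\begin{definition}
Enumerate $W$ as $u_1,\dots,u_{|W|}$. Given a real $z$ and an ordinal $\eta$, let $i\leq|W|$ be largest such that the $i$th Turing jump $x_\eta^{(i)}$ is computable from $z\oplus x_\eta$. If $\eta$ is active and $i\geq1$, then $z$ \emph{carries the marker $u_i$} at $\eta$. Otherwise, $z$ is \emph{blank} at $\eta$. We let
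\[A(\xi,z)=\big\{u\in W:\{\eta\in C_{\ell(u)}(\xi):z\text{ carries $u$ at }\eta\}\text{ is cofinal in }\xi\big\}.\]
\end{definition}

Observe that the reals of $H_\eta$ are blank from $\eta$ on. The next two notions are defined by simultaneous recursion on $\xi$.

\begin{definition}
The pair $(\xi,z)$ \emph{realizes} $w$ if $\xi$ is full and:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $w$ fits $\xi$;
\item\label{R2} $A(\xi,z)=\{u:u\sqsubseteq w\}$;
\item\label{R3} the ordinals below $\xi$ which are bad for $z$ are bounded in $\xi$;
\item\label{R4} for each $k<n$ and each $k$-child $v$ of $w$, there are $\beta<\xi$ and a real $z'\in L_\xi[z]$ such that $(\beta,z')$ realizes $v$ and $L_\beta[z']\prec_{k+1}L_\xi[z]$.
\end{enumerate}
The ordinal $\xi$ is \emph{bad} for $z$ if $\xi$ is full, $z$ carries markers at cofinally many $\eta<\xi$, and $(\xi,z)$ realizes no node.
\end{definition}

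Let us record the complexity of these notions. The markers of $z$ below $\xi$, the ordinals $\leq\xi$ which are bad for $z$, and the node realized by $(\xi,z)$ are obtained from $z$ and $H_\xi$ by a $\Sigma$-recursion, which can be carried out in any admissible set containing both. They are therefore $\Delta_1$ over correct sets of height at most $\gamma$, and they are Borel as functions of $z$, with codes in $H_{\xi+1}$. The assertion that all branches of a given tree have such a Borel property is $\Pi^1_1$. Hence it is absolute to those models $H_\zeta$ which contain the tree and the code, and it is uniformly $\Delta_1$ over $L_\alpha$ when $\alpha$ is stable or equal to $\omega_1^L$. We use these remarks freely.

Write $z\sim_\eta z'$ if $z\oplus x_\eta\equiv_Tz'\oplus x_\eta$.

\begin{lemma}\label{LemmaInvariance}
Suppose $z\sim_\eta z'$. Then $z$ and $z'$ carry the same markers from $\eta$ on, and they have the same bad ordinals above $\eta$. If $\xi>\eta$ is full, then $L_\xi[z]=L_\xi[z']$, and the pairs $(\xi,z)$ and $(\xi,z')$ realize the same nodes.
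\end{lemma}
\proof
For $\xi\geq\eta$ we have $x_\eta\leq_Tx_\xi$ and so $z\sim_\xi z'$, which gives the claim about markers. If $\xi>\eta$ is full, then $x_\eta\in L_\xi$, so $L_\xi[z]=L_\xi[z']$. The rest follows by induction on $\xi$, because \ref{R1}--\ref{R4} depend only on this model and on a final segment of the markers and bad ordinals below $\xi$.
\endproof

From now on, ``tree'' means perfect subtree of $2^{<\omega}$, and $[T]$ is the set of branches of $T$. The canonical homeomorphism $2^\omega\to[T]$ and its inverse are computable from $T$.

\begin{lemma}\label{LemmaCoding}
Let $T\in H_\xi$ be a tree.
\begin{enumerate}
\item\label{Coding1} If $\xi$ is active and $u\in W$, then $T$ has a subtree in $H_{\xi+1}$ all of whose branches carry $u$ at $\xi$.
\item\label{Coding2} If $\xi'\geq\xi$, then $T$ has a subtree in $H_{\xi'}$ all of whose branches are blank throughout $[\xi,\xi')$.
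\end{enumerate}
\end{lemma}
\proof
Let $x=x_\xi$, let $h:2^\omega\to[T]$ be canonical, and let $i\leq|W|$. The set of $g$ with $x^{(i+1)}\leq_Tx^{(i)}\oplus g$ is meager and arithmetical in $x$. Choose a perfect set $P$ disjoint from it and coded in $H_{\xi+1}$. If $z=h(x^{(i)}\oplus g)$ with $g\in P$, then $z\oplus x$ computes $x^{(i)}$ but not $x^{(i+1)}$. These reals $z$ form a perfect set. This proves \eqref{Coding1}, and for $i=0$ it gives the successor step of an induction proving \eqref{Coding2}.

For limit $\xi'$, work in $H_{\xi'}$ and choose $\xi=\xi_0<\xi_1<\cdots$ cofinal in $\xi'$. Starting with $T_\varnothing=T$, define trees $T_s\in H_{\xi_m}$ for $s\in2^m$. Let $T_{s0}$ and $T_{s1}$ be subtrees of $T_s$ with incompatible stems whose branches are blank throughout $[\xi_m,\xi_{m+1})$. The fusion $\bigcap_m\bigcup_{s\in2^m}T_s$ is as required.
\endproof

\section{Generic correct models}\label{SectGeneric}
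\subsection{The forcing}
A \emph{condition} is a pair $p=(T_p,\xi_p)$, where $T_p\in H_{\xi_p}$ is a tree. For stable $\alpha$, let $\PP_\alpha\subseteq L_\alpha$ be the set of conditions with $\xi_p<\alpha$.

\begin{definition}
Let $w\in W$, $j<n$, and $p,q\in\PP_\alpha$. We put $q\leq^\alpha_{w,j}p$ if $T_q\subseteq T_p$, $\xi_q\geq\xi_p$, and every $z\in[T_q]$ satisfies:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} no ordinal in $(\xi_p,\xi_q]$ is bad for $z$;
\item\label{O2} if $\ell(u)\leq j$ and $z$ carries $u$ at some $\eta\in C_{\ell(u)}(\alpha)\cap[\xi_p,\xi_q)$, then $u\sqsubseteq w$.
\end{enumerate}
We write $\leq^\alpha_w$ for $\leq^\alpha_{w,n-1}$.
\end{definition}

These relations are partial orders, and they decrease with $j$. For $j=0$ the definition does not depend on $\alpha$ and makes sense for all conditions. If $T_q\subseteq T_p$, $\xi_q\geq\xi_p$, and all branches of $T_q$ are blank throughout $[\xi_p,\xi_q)$, then $q$ extends $p$ in each of the orders. Thus, by Lemma \ref{LemmaCoding}, we can always make $\xi_p$ any larger ordinal below $\alpha$. We call this a \emph{blank extension}.

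Let $e_\zeta(z)$ be the $\zeta$th set in the canonical wellorder of $L[z]$. For stable $\alpha$ we have $L_\alpha[z]=\{e_\zeta(z):\zeta<\alpha\}$. An \emph{$\alpha$-formula} is a sentence of set theory with ordinals $\zeta<\alpha$ as parameters. It is evaluated in $L_\alpha[z]$ by reading $\zeta$ as $e_\zeta(z)$. The truth of a $\Delta_0$ formula does not depend on $\alpha$ and is a Borel property of $z$, to which the remarks on complexity in \S\ref{SectMarkers} apply. We take $\Pi_0=\Delta_0$, and we regard $\Pi_{j+1}$ formulas as negations of $\Sigma_{j+1}$ formulas.

Forcing for the pair $(w,\alpha)$ is defined as follows, for $p\in\PP_\alpha$ and $j<n$.
\begin{itemize}
\item $p$ forces a $\Delta_0$ formula if the formula holds of all $z\in[T_p]$.
\item For $\psi\in\Pi_j$, $p$ forces $\exists\vec x\,\psi(\vec x)$ if it forces $\psi(\vec\zeta)$ for some $\vec\zeta<\alpha$.
\item For $\varphi\in\Sigma_{j+1}$, $p$ forces $\lnot\varphi$ if no $q\leq^\alpha_{w,j}p$ in $\PP_\alpha$ forces $\varphi$.
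\end{itemize}
Forcing of $\Sigma_{j+1}$ formulas involves only the orders $\leq^\alpha_{w,i}$ with $i<j$. It is preserved under $\leq^\alpha_{w,j-1}$, or under passing to subtrees if $j=0$. Forcing of $\Pi_{j+1}$ formulas is preserved under $\leq^\alpha_{w,j}$. All of these relations are definable over $L_\alpha$, and more precisely we have:

\begin{lemma}\label{LemmaDefinability}
Suppose that $j=0$ or that $C_{j-1}(\alpha)$ is cofinal in $\alpha$. Then $\leq^\alpha_{w,j}$ and the forcing relation for $\Sigma_{j+1}$ formulas are $\Sigma_{j+1}$ over $L_\alpha$, and the forcing relation for $\Pi_{j+1}$ formulas is $\Pi_{j+1}$ over $L_\alpha$. The definitions do not depend on $\alpha$.
\end{lemma}
\proof
The order $\leq^\alpha_{w,0}$ and the forcing of $\Delta_0$ formulas are $\Delta_1$. Let $j\geq1$. By \eqref{eqCoherence} and Lemma \ref{LemmaC}\eqref{C2}, $q\leq^\alpha_{w,j}p$ holds if and only if, for some $\delta\in C_{j-1}(\alpha)$ above $\xi_q$, its definition is satisfied with the sets $C_i(\delta)$ in place of $C_i(\alpha)$. This is a $\Sigma_j$ statement. The claims about forcing now follow by induction on $j$.
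\endproof

A sequence in $\PP_\alpha$ is \emph{$(w,\alpha)$-generic} if it is $\leq_w^\alpha$-descending and meets every dense open set which is definable over $L_\alpha$ with parameters. The ordinals of such a sequence are cofinal in $\alpha$. Its trees have exactly one common branch, which we call its \emph{real}.

\begin{lemma}\label{LemmaTruth}
Let $z$ be the real of a $(w,\alpha)$-generic sequence and let $j<n$. An $\alpha$-formula which is $\Sigma_{j+1}$ or $\Pi_{j+1}$ holds in $L_\alpha[z]$ if and only if some term of the sequence forces it.
\end{lemma}
\proof
A $\Delta_0$ formula is decided by a dense set of conditions. Indeed, after a blank extension its Borel code belongs to $H_{\xi_p}$, and in $H_{\xi_p}$ we find a subtree of $T_p$ on which its truth value is constant. Moreover, terms of one descending sequence cannot force both $\varphi$ and $\lnot\varphi$. So the usual induction goes through, once we show that for each $\varphi\in\Sigma_{j+1}$ the conditions forcing $\varphi$ or $\lnot\varphi$ are $\leq^\alpha_w$-dense.

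Let $p$ be given. After a blank extension, $\xi_p$ is a successor ordinal above the parameters of $\varphi$. Suppose $p$ does not force $\lnot\varphi$, so that some $q\leq^\alpha_{w,j}p$ forces $\varphi$. If $[\xi_p,\xi_q)$ is disjoint from $C_{j+1}(\alpha)$, then \ref{O2} is vacuous for markers of level greater than $j$, and $q\leq^\alpha_wp$. Otherwise, let $\delta$ be the least element of $C_{j+1}(\alpha)$ above $\xi_p$. By Lemmas \ref{LemmaC}\eqref{C1} and \ref{LemmaDefinability}, the existence of $q$ is a $\Sigma_{j+1}$ statement with parameters in $L_\delta$. So we may choose $q\in L_\delta$, and we are in the previous case.
\endproof

\subsection{Realizing the nodes}
The set $L_\alpha$ is countable in $H_\alpha$. So in $H_\alpha$ we can enumerate the relevant dense open sets and choose conditions $p_s\in\PP_\alpha$, for $s\in2^{<\omega}$, such that:
\begin{itemize}
\item $p_\varnothing=(2^{<\omega},0)$;
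\item $p_{s0},p_{s1}\leq^\alpha_wp_s$, and their trees have incompatible stems;
\item $p_{s0}$ and $p_{s1}$ belong to the $|s|$th dense open set.
\end{itemize}
We call $U=\bigcap_m\bigcup_{s\in2^m}T_{p_s}\in H_\alpha$ a \emph{$(w,\alpha)$-generic tree}. Each $y\in[U]$ is the real of a generic sequence of conditions $p_s$, which we call \emph{the sequence of $y$}. Each set $[U]\cap[T_{p_s}]$ is relatively clopen in $[U]$.

The following is the central step of the construction.

\begin{lemma}\label{LemmaRealize}
Let $\alpha\leq\gamma$ be stable, suppose $w$ fits $\alpha$, and let $y$ be a branch of a $(w,\alpha)$-generic tree. Then $(\alpha,y)$ realizes $w$.
\end{lemma}
\proof
We use induction on $\alpha$. Let $(q_m)$ be the sequence of $y$. Condition \ref{R1} is assumed. By \ref{O1}, no ordinal below $\alpha$ is bad for $y$, which gives \ref{R3}.

By \ref{O2}, every $u\in A(\alpha,y)$ satisfies $u\sqsubseteq w$. Conversely, let $u\sqsubseteq w$. Since $w$ fits $\alpha$, the set $C_{\ell(u)}(\alpha)$ is cofinal in $\alpha$. So is the set of its active elements: we noted this for $\ell(u)=0$, and otherwise all its elements are stable. Given any condition, we can take a blank extension to such an element $\eta$ and then apply Lemma \ref{LemmaCoding}\eqref{Coding1}. The result is a $\leq^\alpha_w$-extension whose branches carry $u$ at $\eta$, because $\eta+1$ is never bad. By genericity, $u\in A(\alpha,y)$. This proves \ref{R2}.

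For \ref{R4}, let $v$ be a $k$-child of $w$. By Lemma \ref{LemmaFit}, $v$ fits some $\beta\in C_{k+1}(\alpha)$. Let $U\in H_\beta$ be a $(v,\beta)$-generic tree, let $h:2^\omega\to[U]$ be canonical, and put $z=h(y)$. We have $h(a)\sim_\beta a$ for every real $a$, so $L_\alpha[z]=L_\alpha[y]$. By the induction hypothesis, $(\beta,z')$ realizes $v$ for every $z'\in[U]$. It remains to show that $L_\beta[z]\prec_{k+1}L_\alpha[z]$.

For $q\in\PP_\alpha$ with $\xi_q\geq\beta$, let $hq$ be obtained by replacing $T_q$ with its image under $h$. By Lemma \ref{LemmaInvariance}, $q\mapsto hq$ is an isomorphism for $\leq^\alpha_w$ between the open sets
\[\{q:\xi_q\geq\beta\}\quad\text{and}\quad\{q:\xi_q\geq\beta,\ T_q\subseteq U\}.\]
It is definable over $L_\alpha$. Hence the conditions $hq_m$, for large $m$, form a $(w,\alpha)$-generic sequence with real $z$.

Since $v$ is a $k$-child of $w$, we have
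\begin{equation}\label{eqMarkers}
u\sqsubseteq w\iff u\sqsubseteq v\ \text{ if }\ell(u)<k,\qquad u\sqsubseteq w\Longrightarrow u\sqsubseteq v\ \text{ if }\ell(u)=k.
\end{equation}
In particular, $(w,\alpha)$ and $(v,\alpha)$ have the same orders with index $j<k$, and so the same forcing relation for $\Sigma_{k+1}$ formulas.

\begin{claim}\label{ClaimSplice}
If $p$ is in the $(v,\beta)$-generic sequence of $z$, then $hq_m\leq^\alpha_{v,k}p$ for all large $m$.
\end{claim}
\proof
The set $[U]\cap[T_p]$ is a neighborhood of $z$ in $[U]$. So for large $m$ it contains every branch $z'$ of the tree of $hq_m$. The sequence of such a branch passes through $p$. Thus $z'$ satisfies \ref{O1} and \ref{O2} for $v$ between $\xi_p$ and $\beta$, where we use that $C_i(\beta)=C_i(\alpha)\cap\beta$ for $i\leq k$. The ordinal $\beta$ itself is not bad for $z'$, because $(\beta,z')$ realizes $v$. Finally, $z'\sim_\beta h^{-1}(z')\in[T_{q_m}]$ and $q_m\leq^\alpha_w(2^{<\omega},0)$. By Lemma \ref{LemmaInvariance} and \eqref{eqMarkers}, the requirements therefore hold between $\beta$ and $\xi_{q_m}$ as well.
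\endproof

Let $\varphi$ be a $\Sigma_{k+1}$ $\beta$-formula. By Lemma \ref{LemmaC}\eqref{C1}, Lemma \ref{LemmaDefinability} applies with $j=k$ to both $\alpha$ and $\beta$. Since $L_\beta\prec_{k+1}L_\alpha$, a condition in $\PP_\beta$ forces $\varphi$ for $(v,\beta)$ if and only if it does so for $(v,\alpha)$, and the same holds for $\lnot\varphi$.\smallskip

\noindent\textsc{Case I}: $L_\beta[z]\models\varphi$. Some $p$ in the sequence of $z$ forces $\varphi$ for $(v,\beta)$, hence for $(v,\alpha)$. By Claim \ref{ClaimSplice}, some $hq_m$ forces $\varphi$ for $(v,\alpha)$, hence for $(w,\alpha)$. So $L_\alpha[z]\models\varphi$.\smallskip

\noindent\textsc{Case II}: $L_\beta[z]\models\lnot\varphi$. Some $p$ in the sequence of $z$ forces $\lnot\varphi$ for $(v,\beta)$, hence for $(v,\alpha)$. By Claim \ref{ClaimSplice}, no $hq_m$ with $m$ large forces $\varphi$ for $(v,\alpha)$, or equivalently for $(w,\alpha)$. So $L_\alpha[z]\models\lnot\varphi$.
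\endproof

\subsection{Correctness}
So far we have not used a nonconstructible real, nor the fact that there are no markers above $\gamma$. Both are needed now.

\begin{lemma}\label{LemmaCorrect}
If there is a nonconstructible real, then there is a real $y$ such that:
\begin{enumerate}
\item\label{Correct1} $(\gamma,y)$ realizes $r$;
\item\label{Correct2} each nonconstructible real $z\in L_\gamma[y]$ satisfies $z\sim_\eta y$ for some $\eta<\gamma$;
\item\label{Correct3} $L_\gamma[y]$ is correct.
\end{enumerate}
\end{lemma}
\proof
Let $U\in H_\gamma$ be an $(r,\gamma)$-generic tree, and let $U'\in H_{\gamma+1}$ be a subtree whose branches are blank at $\gamma$. Let $y\in[U']$ be the image of a nonconstructible real under the canonical homeomorphism. Then $y\notin L$, and \eqref{Correct1} holds by Lemma \ref{LemmaRealize}.

Item \eqref{Correct2} is Sacks' minimality argument. Fix $\zeta<\gamma$. The Borel function $f(a)=e_\zeta(a)\cap\omega$ has a code in $H_\xi$ for all large $\xi<\gamma$. In $H_\xi$, every tree has a subtree on which $f$ is continuous and either constant or injective. In the first case its value belongs to $L$. In the second case $f(a)\sim_\xi a$ for all branches $a$. So $y$ lies on such a tree by genericity.

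For \eqref{Correct3}, let $\varphi=\exists\vec x\,\psi(\vec x)$ be a $\gamma$-formula, with $\psi\in\Delta_0$, which is true of $y$ in $V$. Suppose that it fails in $L_\gamma[y]$. Then some $p$ in the sequence of $y$ forces $\lnot\varphi$. Let $S\in L$ be the tree with $[S]=[U']\cap[T_p]$.

\begin{claim}
There are a subtree $S'\in L$ of $S$ and ordinals $\vec\zeta<\omega_1^L$ such that $\psi(\vec\zeta)$ holds of all branches of $S'$.
\end{claim}
\proof
By Shoenfield--L\'evy absoluteness, $\varphi$ holds in $L[y]$. So $\psi(\vec\zeta)$ holds of $y$ for some ordinals $\vec\zeta$, which may be uncountable. Let $g$ be generic over $L[y]$ for collapsing them to $\omega$. In $L[g]$, the set $B$ of branches of $S$ satisfying $\psi(\vec\zeta)$ is Borel. If it were countable there, then $\Pi^1_1$ absoluteness between $L[g]$ and $L[y][g]$ would give $y\in L[g]\cap L[y]=L$. So $B$ has a perfect subset in $L[g]$. The existence of countable ordinals and a tree as in the claim is a $\Sigma^1_2$ statement with a constructible parameter. It holds in $L[g]$, hence in $L$. The property of $S'$ is $\Pi^1_1$, so it remains true in $V$.
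\endproof

Choose $\xi>\gamma$ with $S'\in H_\xi$, and put $q=(S',\xi)$. Every branch of $S'$ is a branch of $U$ whose sequence passes through $p$, so it satisfies \ref{O1} and \ref{O2} between $\xi_p$ and $\gamma$. By Lemma \ref{LemmaRealize}, $\gamma$ is not bad for it. It is also blank from $\gamma$ on, since no ordinal above $\gamma$ is active. Hence $q\leq_{r,0}p$. Thus $L_{\omega_1^L}$ satisfies the $\Sigma_1$ statement that some $q\leq_{r,0}p$ forces $\varphi$. As $\gamma$ is stable, so does $L_\gamma$. This contradicts the choice of $p$.
\endproof

\section{Proofs of Theorems \ref{TheoremMain} and \ref{TheoremZFC}}\label{SectProof}
Let $y$ be given by Lemma \ref{LemmaCorrect} and put $M=L_\gamma[y]$. Let $\mathcal N$ consist of $M$ and its correct elements. The members of $\mathcal N$ have stable heights at most $\gamma$. Call $N\in\mathcal N$ \emph{live} if it contains a nonconstructible real whose bad ordinals below $o(N)$ are bounded in $o(N)$, and \emph{dead} otherwise. Being live is expressed in $N$ by a $\Sigma_2$ sentence.

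\begin{lemma}\label{LemmaNode}
Let $N\in\mathcal N$ have height $\beta$.
\begin{enumerate}
\item\label{Node1} If $N$ is live, then there is a unique node $w$ such that, for every nonconstructible real $z\in N$, the pair $(\beta,z)$ realizes $w$ and $N=L_\beta[z]$. We call $w$ the \emph{node of $N$}.
\item\label{Node2} If $N=L_\beta[z]$ and $(\beta,z)$ realizes $w$, then $N$ is live and has node $w$.
\end{enumerate}
\end{lemma}
\proof
Let $z,z'\in N$ be nonconstructible reals. By Lemma \ref{LemmaCorrect}\eqref{Correct2}, we have $M=L_\gamma[z]$ and $z\sim_\eta z'$ for some $\eta<\gamma$. The statements $a\in L[z]$ and $\exists\eta\,(z\sim_\eta z')$ are $\Sigma_1$. Hence $N=L_\beta[z]$, and we may take $\eta<\beta$. By Lemma \ref{LemmaInvariance} and \ref{R2}, it suffices for \eqref{Node1} to find one nonconstructible $z\in N$ such that $(\beta,z)$ realizes a node.

If $N=M$, take $z=y$. Otherwise, take $z$ witnessing that $N$ is live, say with no bad ordinals in $(\eta,\beta)$. The $\Pi_1$ statement that $z$ has no bad ordinals above $\eta$ passes from $N$ to $M$. So $\beta$ is not bad for $z$. On the other hand, $z$ carries markers cofinally in $\gamma$, because $y$ does. This $\Pi_2$ statement passes from $M$ to $N$. As $\beta$ is full and not bad, $(\beta,z)$ realizes a node.

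For \eqref{Node2}, it suffices by \ref{R3} to see that $z\notin L$. Otherwise $z\in L_\beta$ by correctness, so $z$ is eventually blank below $\beta$. This contradicts $r\in A(\beta,z)$.
\endproof

\begin{lemma}\label{LemmaAbove}
Suppose that $N,N'\in\mathcal N$ are live, with nodes $w$ and $v$ respectively. If $k<n$, $N'\in N$, and $N'\prec_{k+1}N$, then $v$ is $k$-above $w$.
\end{lemma}
\proof
Fix a nonconstructible real $z\in N'$. The statement that $z$ carries $u$ at unboundedly many elements of $C_{\ell(u)}$ is $\Pi_{\ell(u)+2}$. It is absolute between $N'$ and $N$ if $\ell(u)<k$, and it passes from $N$ to $N'$ if $\ell(u)=k$. By \ref{R2}, $v$ and $w$ therefore satisfy \eqref{eqMarkers}. It follows that $w|k\sqsubseteq v$, and that no $u$ with $w|k\sqsubset u\sqsubseteq v$ has level less than $k$. Finally, $o(N')\in C_{k+1}(o(N))$ and $L_{o(N')}\models\theta_v^*$. So $v\neq w|k$ by \ref{F1}.
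\endproof

\proof[Proof of Theorem \ref{TheoremRealization}]
Let $\lambda_w$ be the sentence ``there is a nonconstructible real $z$ with boundedly many bad ordinals such that, for all $u\in W$, $z$ carries $u$ at unboundedly many elements of $C_{\ell(u)}$ if and only if $u\sqsubseteq w$.'' Here $C_j$ is computed in $L$. By Lemma \ref{LemmaNode}, $\lambda_w$ holds in $N\in\mathcal N$ exactly when $N$ is live and has node $w$. Interpret each variable $p$ by
\[\sem p=\bigvee_{w\Vdash p}\lambda_w\vee\Big(\sem{p^*}\wedge\bigwedge_{w\in W}\lnot\lambda_w\Big).\]
Since liveness is $\Sigma_2$, all correct elements of a dead model are dead. By induction on $\psi$, it follows that
\begin{equation}\label{eqDead}
N\models\psi\iff N\models\psi^*\qquad\text{for dead }N\in\mathcal N.
\end{equation}
We now show, by induction on the subformula $\psi$ of $\phi$, that
\begin{equation}\label{eqLive}
N\models\psi\iff w\Vdash\psi\qquad\text{for live $N\in\mathcal N$ with node $w$.}
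\end{equation}
Only formulas $[k]\psi$ need attention. Suppose $w\not\Vdash[k]\psi$, and take a $k$-child $v\not\Vdash\psi$. By \ref{R4} and Lemma \ref{LemmaNode}, there is a live $N'\in N$ with node $v$ such that $N'\prec_{k+1}N$. Then $N'\not\models\psi$, so $N\not\models[k]\psi$.

Now suppose $w\Vdash[k]\psi$, and let $N'\in N$ be transitive with $N'\prec_{k+1}N$. Then $N'\in\mathcal N$.\smallskip

\noindent\textsc{Case I}: $N'$ is live. By Lemma \ref{LemmaAbove} and \ref{T1}, its node $v$ satisfies $v\Vdash\psi$. So $N'\models\psi$.\smallskip

\noindent\textsc{Case II}: $N'$ is dead. Then $N'$ is not a $\Sigma_2$-elementary submodel of $N$, so $k=0$. Hence $[0]\psi$ is a conjunct of $\theta_w$. Since $w$ fits $o(N)$, we have $N^c\models[0]\psi^*$. Lemma \ref{LemmaClosed}\eqref{Closed2} gives $N\models[0]\psi^*$, and so $N'\models\psi$ by \eqref{eqDead}.\smallskip

This proves \eqref{eqLive}. The model $M$ is countable and has node $r$, so $M\models\phi$.
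\endproof

\proof[Proof of Theorem \ref{TheoremMain}]
Soundness is Theorem \ref{TheoremSoundness}. If $\glpm\nvdash\phi$, then by Lemma \ref{LemmaTableau} and the comment following it, $\lnot\phi$ has a tableau whose shadow is consistent with $\glpl$. Given a nonconstructible real, Theorem \ref{TheoremRealization} shows that $\phi$ is not valid in some countable correct set.
\endproof

\proof[Proof of Theorem \ref{TheoremZFC}]
We first claim that $\phi$ is consistent with $\glpm$ if and only if it has a tableau whose shadow is consistent with $\glpl$. One direction was noted after Lemma \ref{LemmaTableau}. The other follows from Theorems \ref{TheoremRealization} and \ref{TheoremSoundness} in a Cohen extension of $V$, since the claim is arithmetical. Lemma \ref{LemmaTableau} bounds the size of the tableau and $\glpl$ is decidable, so $\glpm$ is decidable.

If $\glpm\vdash\phi$, then $\zfc$ proves this, and hence proves that $\phi$ is valid. If not, then $\lnot\phi$ has a tableau whose shadow has a closed instance consistent with $\glp$. This is a true $\Sigma^0_1$ statement, so it is provable in $\zfc$. By Theorem \ref{TheoremRealization}, $\zfc$ together with ``there is a nonconstructible real'' proves that $\phi$ is not valid. This theory is consistent if $\zfc$ is.

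Suppose that $\phi$ is consistent with $\glp$ and does not contain $[0]$. By Lemma \ref{LemmaTableau} it has a tableau, whose shadow is built from $\top$ by conjunctions and diamonds. Such a formula holds in $L_{\omega_1^L}$ and is therefore consistent with $\glpl$. So $\phi$ is consistent with $\glpm$.

Clearly $\glp\subseteq\glpm\subseteq\glpl$. To separate these logics, let
\begin{equation}\label{eqNu}
\nu=\dm0\big([0]\bot\wedge p\big)\wedge\dm0\big([0]\bot\wedge\lnot p\big).
\end{equation}
The linearity axiom for the formulas $\lnot p$ and $p$ refutes $\nu$. However, $\nu$ has a tableau consisting of a root and two leaves of level $0$, whose shadow is equivalent to $\dm0[0]\bot$. So $\lnot\nu$ belongs to $\glpl$ but not to $\glpm$.

Finally, the formula negated in \eqref{eqExample} is persistent and implies $\nu$ in $\glp$. So \eqref{eqExample} is an axiom of $\glpm$. It can be refuted in the Kripke frame with a root and two incomparable chains of two points each, with all relations other than the one for $[0]$ empty. This frame validates $\glp$.
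\endproof

\subsection{Discussion}\label{SectDiscussion}
Validity refers only to satisfaction in sets. Theorem \ref{TheoremMain} is therefore a single sentence, and not a schema. Provable validity, as in Theorem \ref{TheoremZFC}, should be distinguished from the provability in $\zfc$ of the sentences $\sem\phi$ themselves. The latter notion admits formulas such as $\dm0\top$, and we have not treated it.

Two questions remain open. First, we do not know whether $\glpm$ can be axiomatized over $\glp$ by finitely many schemata for each modality. Second, we have not classified the logics which arise when $V\neq L$, every real is constructible, and uncountable correct sets are admitted. By Theorem \ref{TheoremReals}, all of them properly extend $\glpm$, and at least one differs from $\glpl$.

\section{Proof of Theorem \ref{TheoremReals}}\label{SectReals}
Suppose that every real is constructible. Then all hereditarily countable sets belong to $L$, and $\omega_1^L=\omega_1$. If $N$ is correct and has countable height, then the transitive closure of each of its elements is in bijection with an ordinal of $N$. So $N\subseteq L$, and by correctness $N=L_{o(N)}$. Thus the countable correct sets are the $L_\alpha$ with $\alpha$ stable.

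These sets satisfy $\glpl$ by Theorem \ref{TheoremAP}\eqref{AP2}, applied in $L$. If $\glpl\nvdash\phi$, then a closed instance of $\lnot\phi$ is consistent with $\glp$, and it holds in one of them by Lemma \ref{LemmaClosed}. This proves (2).

Let $\sigma$ be the least stable ordinal. Every correct set has height at least $\sigma$, and those of greater height contain $L_\sigma$. So $L_\sigma$ is the only correct set satisfying $[0]\bot$. Hence $\lnot\nu$ is valid, where $\nu$ is as in \eqref{eqNu}. We saw that $\glpm\nvdash\lnot\nu$, which proves (1).

Finally, let $V=L[G]$, where $G$ is generic over $L$ for $\mathbb Q=(2^{<\omega_1})^L$. No reals are added, so by (1) the valid formulas are not just those of $\glpm$. It remains to refute linearity. Let $\alpha\leq\omega_2$ be least such that $\alpha>\omega_1$ and $L_\alpha\prec_1L$.

The set $L_\alpha$ is correct, because countably closed forcing preserves the truth values of $\Sigma_1$ statements about elements of $H(\omega_2)$; see \cite{Bag00}. The generic extension $L_\alpha[G]$ is also correct. Indeed, $\mathbb Q\in L_\alpha$, and if a condition forces a $\Sigma_1$ statement about names in $L_\alpha$, then the existence of a name for a witness is $\Sigma_1$ and reflects to $L_\alpha$.

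Interpret $p$ as ``$V=L$'' and $q$ as ``there is an uncountable ordinal.'' Both models satisfy $q$. Both satisfy $[0]\lnot q$, since a correct element $N$ satisfying $q$ would have $\omega_1<o(N)<\alpha$ and $L_{o(N)}\prec_1L$. Only the first satisfies $p$. Put $\phi=\lnot(q\wedge p)$ and $\psi=\lnot(q\wedge\lnot p)$. Then $L_\alpha[G]$ refutes $[0]\phi\to\psi$, while $L_\alpha$ refutes $[0]\psi\wedge\psi\to\phi$. So the linearity axiom fails in the correct set $H(\omega_3)$. \qed

\end{document}
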